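# Coxeter group actions on multiple Barnes integrals: three-term relations in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formichella, Green and Stade found 4960 three-term relations among the 32 translates, under the Coxeter group $W(D_6)$, of a sum $K$ of two Saalschützian ${}_4F_3(1)$ series. We show that their theorem is the case $n=1$ of a theorem about $n$-fold Barnes integrals with a free coupling parameter $\tau$. To every word of length $n$ in the 32 cosets we attach such an integral. These integrals are permuted by $W(D_6)$, letters at Hamming distance 2 commute, and each of the 4960 relations holds in the last letter, with its original coefficients evaluated at a shifted point.

The list of relations is complete. Over the field generated by gamma functions the integrals span a space of dimension exactly $n+1$, and every linear relation among them follows from those above. A set of translates of the $n$-fold analogue of $K$ is linearly dependent if and only if it has at least $n+2$ elements. We prove the same results for the 44 functions of Green, Mishev and Stade, and for a family with $W(E_7)$ symmetry.

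## 1. Introduction

Any three of Kummer's solutions of the hypergeometric equation are linearly related. Thomae and Whipple found a similar phenomenon for ${}_3F_2$ series of unit argument (see [Ba, Chapter 3]), and Beyer, Louck and Stein [BLS] later explained it by group theory.

Formichella, Green and Stade [FGS] treated the next case. Their function $K(a;b,c,d;e,f,g)$, defined on the hyperplane $V$ given by $e+f+g-a-b-c-d=1$, is a sum of two Saalschützian ${}_4F_3(1)$ series. It is invariant under a subgroup $G_K\cong S_6$ of a group $M_K\cong W(D_6)$. Their main result [FGS, Theorem 6.8] says that any three of its 32 translates are linearly related. The coefficient opposite a pair of cosets at Hamming distance $2j$ is a sum of $2^{j-1}$ monomials in gamma and sine functions, and the relations form five orbits.

Mishev [M] studied a companion function $L$ with 12 translates, and Green, Mishev and Stade [GMS1] obtained the three-term relations among all 44 functions. These are limits [GMS2] of Roy's $W(E_7)$ relations among 56 pairs of very-well-poised ${}_9F_8(1)$ series; see [LV] for the basic case. Every one of these functions is a one-dimensional integral.

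Our goal is to remove the restriction to one dimension. We use integrals of Selberg type, with two or three more parameters than those evaluated by Gustafson [Gu]. In rank $n$ the relevant space has dimension $n+1$, so for $n>1$ no three translates of the analogue of $K$ are related. Nevertheless every three-term relation survives, once cosets are replaced by words in the cosets.

The closest work in higher rank is that of Rains and of Ito and Noumi. Rains [R1, Section 9] proved the $W(E_7)$ symmetry of the elliptic Selberg integral, and a transformation with interpolation functions inserted. Our Proposition 4.2 should be regarded as a gamma function version of that transformation, although we prove it directly. Ito and Noumi obtained connection formulas [IN1] and difference systems [IN2] for sums and integrals of this type, and Section 3 uses Aomoto's method [Ao] as they do. We also borrow the bases of Rosengren [Ro], and Rains's idea [R2] of letting a Weyl group act on difference operators indexed by lattice vectors. Lemma 3.2 is a finite-dimensional form of Ruijsenaars's hidden symmetry of the van Diejen operator (see [AN]).

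What is new here, to our knowledge, is the family indexed by words, its three-term relations, their completeness, and the exact threshold $n+2$. We do not treat basic or elliptic analogues.

## 2. Barnes integrals: basic definitions and formulas

Fix $m\in\{6,7\}$, and let $\operatorname{Re}\tau>0$. For $u\in\mathbb C^m$ write $u_{rs}=u_r+u_s$, and let $\Sigma u$ be the sum of the coordinates. The $e_r$ are the standard basis vectors. A sign $\pm$ inside a factor denotes the product over both signs. "Generic" means outside a countable union of hypersurfaces. Put
$$[a]=\frac{\sin\pi a}{\pi}=\frac1{\Gamma(a)\Gamma(1-a)},\qquad [a]_k=\prod_{j=0}^{k-1}[a+j\tau],\qquad \Gamma_k(a)=\prod_{j=0}^{k-1}\Gamma(a+j\tau).$$
Note that $[y\pm a]=[y]^2-[a]^2$. Let $P_n$ be the space of polynomials of degree at most $n$ in $[y]^2$, and set
$$\phi_k(a)=\prod_{j=0}^{k-1}\bigl([y]^2-[a+j\tau]^2\bigr)\in P_k .$$

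Our density is
$$\Delta_n(u,v;z)=\frac1{(4\pi i)^n}\prod_{1\le j<k\le n}\frac{\Gamma(\tau\pm z_j\pm z_k)}{\Gamma(\pm z_j\pm z_k)}\prod_{j=1}^n\frac{\prod_{r=1}^m\Gamma(u_r\pm z_j)}{\Gamma(\pm2z_j)\,\Gamma(v\pm z_j)},$$
where *the factors $\Gamma(v\pm z_j)$ are omitted if $m=6$*. From now on $v=\Sigma u+(2n-2)\tau$. When all $\operatorname{Re}u_r>0$, define elements of $P_n$ by
$$\Psi_n(u)=\int_{(i\mathbb R)^n}\Delta_n(u,v-1;z)\prod_{j=1}^n\phi_1(z_j)\,dz,\qquad \psi_n(u)=\frac{\Psi_n(u)}{\prod_{r<s}\Gamma_n(u_{rs})}.$$
In particular $\psi_0=1$. By Stirling's formula, the integrand is bounded by a polynomial times $e^{-2\pi\sum|z_j|}$. We show in Section 3 that $\psi_n$ continues meromorphically to all $u$.

We will attach a function $K_\lambda$ to each word $\lambda$ of length $n$ in an alphabet of 44 letters ($m=6$) or 56 letters ($m=7$). It is an explicit linear combination of the coefficients of $\psi_n$. We will prove the following; the precise statement is Theorem 7.3.

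(i) The group $W(D_6)$, respectively $W(E_7)$, permutes the $K_\lambda$, and adjacent letters commute.

(ii) Every three-term relation of rank one holds in the last letter, in every rank.

(iii) The $K_\lambda$ span a space of dimension $n+1$, and the commutations and three-term relations generate all linear relations among them.

(iv) Among the functions $K_{\mu\mu\cdots\mu}$, any $n+2$ are related and no $n+1$ are.

We first identify the case $n=1$, $m=6$. By [FGS, proof of Proposition 6.3],
$$K=\frac1{\prod_{p,q}\Gamma(p-q)}\cdot\frac1{2\pi i}\int\frac{\prod_p\Gamma(p+t)\prod_q\Gamma(-q-t)}{\Gamma(-t)\Gamma(1+a+t)}\,dt,\tag{2.1}$$
where $p$ runs over $e,f,g$ and $q$ over $b,c,d$. Mishev's function is [GMS2, Section 2]
$$L(a,b,c,d;e;f,g)=\frac1{\pi\prod_p\Gamma(p)\Gamma(1-e+p)}\cdot\frac1{2\pi i}\int\frac{\Gamma(-t)\Gamma(1-e-t)\prod_p\Gamma(p+t)}{\Gamma(f+t)\Gamma(g+t)}\,dt,$$
where now $p$ runs over $a,b,c,d$. The contours separate increasing from decreasing sequences of poles.

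**Proposition 2.1.** *Let $m=6$ and $U=u_4+u_5+u_6$. Identify $\mathbb C^6$ with $V$ by*
$$(a,b,c,d,e,f,g)=(\Sigma u-1,\ u_{56},\ u_{46},\ u_{45},\ u_1+U,\ u_2+U,\ u_3+U).\tag{2.2}$$
*Then $K$ is the leading coefficient of $\psi_1(u)$. Moreover*
$$\psi_1(u)\big|_{y=u_6}\prod_{s\le5}\Gamma(u_{s6})=\pi L(1-u_{56},u_{14},u_{24},u_{34};\,1+u_4-u_5;\,u_{12}+u_{34},\,1+u_4-u_6).$$

*Proof.* We use Barnes's second lemma [Ba, Section 6.2] and the de Branges–Wilson integral [Wi]:
$$\frac1{2\pi i}\int\frac{\prod_{r=1}^3\Gamma(p_r+t)\prod_{s=1}^2\Gamma(q_s-t)}{\Gamma(S+t)}\,dt=\frac{\prod_{r,s}\Gamma(p_r+q_s)}{\prod_r\Gamma(S-p_r)}\qquad(S=\Sigma p+\Sigma q),$$
$$\frac1{4\pi i}\int\frac{\prod_{r=1}^4\Gamma(p_r\pm z)}{\Gamma(\pm2z)}\,dz=\frac{\prod_{r<s}\Gamma(p_r+p_s)}{\Gamma(\Sigma p)}.$$
Take the $u_r$ small and positive. The first formula, with $p=(u_4,u_5,u_6)$, $q=(z,-z)$ and $t\to-t$, writes $\prod_{r\ge4}\Gamma(u_r\pm z)$ as an integral of $\Gamma(t\pm z)$. The resulting double integral converges absolutely, and the second formula evaluates the integral in $z$. So the leading coefficient of $\psi_1$ is
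$$\frac1{\prod_{r\le3<s}\Gamma(u_{rs})}\cdot\frac1{2\pi i}\int\frac{\prod_{r\le3}\Gamma(u_r+t)\prod_{s\ge4}\Gamma(u_s-t)}{\Gamma(u_1+u_2+u_3+t)\Gamma(U-t)}\,dt .$$
The substitution $t\to t+U$ gives (2.1).

For $L$, note that $\Gamma(u_6\pm z)[u_6\pm z]=1/\Gamma(1-u_6\pm z)$. Argue in the same way with $p=(z,-z,1-U)$ and $q=(u_4,u_5)$, and finish with $t\to t+u_4$. ∎

## 3. Difference equations

We need rational counterparts of the objects above, obtained by replacing $[a]$ by $a$ and $y$ by $\eta$. Denote those of $P_n$, $\phi_k(a)$, $[a]_k$ by $\bar P_n$, $\bar\phi_k(a)$, $\langle a\rangle_k$. Define
$$\Phi_n(u)=\int_{(i\mathbb R)^n}\Delta_n(u,v;z)\prod_j\bar\phi_1(z_j)\phi_1(z_j)\,dz\ \in\ \bar P_n\otimes P_n .$$
We regard this tensor as a square matrix of size $n+1$. Clearly
$$\Psi_n(u+e_r)=\Phi_n(u)\big|_{\eta=u_r}.\tag{3.1}$$

Consider adding $\varepsilon$ to $u_1,\dots,u_4$ and subtracting it from the other coordinates, where
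$$2\varepsilon=\delta-u_1-u_2-u_3-u_4-(n-1)\tau .$$
Call the result $u'$ if $\delta=1$, and $u^\circ$ if $\delta=0$. Both maps are involutions.

**Lemma 3.1.** *For generic $u_1,\dots,u_4,\tau$ there is an automorphism $R=R_n(u)$ of $P_n$ such that, whenever $k_1+\dots+k_4=n$,*
$$R\prod_{r=1}^4\phi_{k_r}(u_r)=\prod_{r<s\le4}[u_{rs}]_{k_r+k_s}\prod_{r=1}^4\phi_{k_r}(u'_r).\tag{3.2}$$
*The same formula with $u^\circ$ in place of $u'$ defines an automorphism $R^\circ$ of $P_n$, and its rational counterpart $\bar R$ on $\bar P_n$. We have $R^\circ(u-e_4)=(-1)^nR(u)$, and*
$$(\bar Rf)(u_4^\circ)=\langle u^\circ_{14}\rangle_n\langle u^\circ_{24}\rangle_n\langle u^\circ_{34}\rangle_n\,f(u_4)\qquad(f\in\bar P_n).\tag{3.3}$$

*Proof.* The products $\phi_k(a)\phi_{n-k}(b)$ generically form a basis, since they do so at $\tau=0$. Define $R$ by the cases $k_3=k_4=0$ of (3.2).

Now let $k$ have sum $n-1$, put $a_r=u_r+k_r\tau$, and let $F_r$ be the product of $\phi$'s with multi-index $k+e_r$. Then
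$$[a_2\pm a_3]F_1+[a_3\pm a_1]F_2+[a_1\pm a_2]F_3=0.$$
Up to a common factor, the scalar that (3.2) assigns to $F_r$ is $\prod_{s\le 4,\,s\ne r}[a_{rs}]$. Also $[a'_{23}]=[a_{14}]$, and so on. Thus substituting the proposed images into the left side gives a multiple of $[a_{12}][a_{13}][a_{23}]$ times the same expression for $u'$, which is zero. The same holds with 4 in place of 3, so (3.2) follows by induction on $k_3+k_4$. For $R^\circ$ and $\bar R$ use $a^\circ_{23}=-a_{14}$.

The formula for $R^\circ(u-e_4)$ follows from $(u-e_4)^\circ=u'-e_4$ and $[a-1]=-[a]$. Finally, test (3.3) on $\bar\phi_k(u_1)\bar\phi_{n-k}(u_4)$. Both sides vanish if $k<n$. For $k=n$ use $\langle u^\circ_{14}\rangle_n=(-1)^n\langle u_{23}\rangle_n$ and its permutations. ∎

For the next two lemmas let $m=7$ and put $u_8=-v$. Then $u_1+\dots+u_8=-(2n-2)\tau$ and $u_8^\circ=u_8-\varepsilon$. Set
$$A(\eta)=\frac{\prod_{r=1}^8(u_r+\eta)}{2\eta(2\eta+\tau)},\qquad H_0f=A(\eta)\bigl(f(\eta+\tau)-f(\eta)\bigr)+A(-\eta)\bigl(f(\eta-\tau)-f(\eta)\bigr).$$
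The operator $H_0$ preserves even polynomials, and
$$H_0\eta^{2k}=k(k-2n+1)\tau^2\eta^{2k+4}+\cdots.$$
The displayed coefficient is the same for $k=n$ and $k=n-1$. Hence there are unique constants $\theta,\theta'$ such that
$$H(u)=H_0-\theta\eta^4-\theta'\eta^2$$
preserves $\bar P_n$. This operator is polynomial in $u,\tau$ and symmetric in $u_1,\dots,u_8$.

Let $\hat R$ be the map $\bar R$ formed from $u_5,\dots,u_8$ instead of $u_1,\dots,u_4$. The value of $\varepsilon$ for this quadruple is $-\varepsilon$, so it leads to the same point $u^\circ$.

**Lemma 3.2.** *There is a scalar $c$ such that $\bar RH(u)\bar R^{-1}=\hat RH(u)\hat R^{-1}=H(u^\circ)+c$.*

*Proof.* Since $A(-u_r)=0$, the operator $H$ sends multiples of $\bar\phi_k(u_r)$ to multiples of $\bar\phi_{k-1}(u_r)$. It is therefore tridiagonal in the basis $b_k=\bar\phi_k(u_1)\bar\phi_l(u_2)$, where $k+l=n$. Evaluating at $p=u_1+(k-1)\tau$, we find that the coefficient of $b_{k-1}$ in $Hb_k$ is
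$$\frac{A(p)\,b_k(p+\tau)}{b_{k-1}(p)}=\frac{k\tau\,(p-u_2+\tau)\prod_{r=3}^8(p+u_r)}{(p-u_2-(l-1)\tau)(p-u_2-l\tau)}.$$
Replacing $u$ by $u^\circ$ multiplies this by
$$\frac{(u_{23}+l\tau)(u_{24}+l\tau)}{(u_{13}+(k-1)\tau)(u_{14}+(k-1)\tau)},$$
which is the ratio of the scalars that $\bar R$ assigns to $b_{k-1}$ and $b_k$. Interchanging 1 and 2 treats the coefficient of $b_{k+1}$.

Thus $\bar R^{-1}H(u^\circ)\bar R-H(u)$ is diagonal in the basis $b_k$. By symmetry it also has $\bar\phi_n(u_3)$ as an eigenvector. Generically all coordinates of this vector are nonzero, as one sees at $\tau=0$. So the difference is a scalar. The same argument applies to $\hat R$, and taking traces shows that the two scalars agree. ∎

Write $\mathrm{ev}_a$ for evaluation at $\eta=a$. Since $A(-u_r)=0$, the functionals $\mathrm{ev}_{u_r}H^j$ ($0\le j\le n$) are triangular combinations of the $\mathrm{ev}_{u_r+j\tau}$. They form a basis of the dual of $\bar P_n$ provided no $u_r+u_s$ ($1\le s\le8$) lies in $\tau\mathbb Z$.

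Consequently there is a unique operator $T_r(u)$ that is a polynomial in $H(u)$ and satisfies
$$\mathrm{ev}_{u_8}T_r=\mathrm{ev}_{u_r}.$$
It is rational in $u,\tau$, generically invertible, and regular when no $u_8+u_s$ lies in $\tau\mathbb Z$.

**Lemma 3.3.** *For $r\le7$ we have $\Phi_n(u+e_r)=(T_r(u)\otimes1)\Phi_n(u)$. Also*
$$T_7(u^\circ)\bar R=\frac{\langle u^\circ_{57}\rangle_n\langle u^\circ_{67}\rangle_n}{\langle u_{57}\rangle_n\langle u_{67}\rangle_n}\,\bar R\,T_7(u).\tag{3.4}$$

*Proof.* Put $f=\prod_k(\eta^2-z_k^2)$ and $f_j=f/(\eta^2-z_j^2)$. Lagrange interpolation at the $z_j^2$ gives
$$Hf\equiv\tau\sum_j\bigl(\beta_j(z_j)+\beta_j(-z_j)\bigr)f_j \pmod{\mathbb Cf},\qquad \beta_j(t)=\frac{\prod_{r=1}^8(u_r+t)}{2t}\prod_{k\ne j}\frac{(t+\tau\pm z_k)}{(t\pm z_k)}.$$
Hence
$$(H\otimes1-1\otimes H)(f\otimes f)=\tau(\eta_2^2-\eta_1^2)\sum_j\bigl(\beta_j(z_j)+\beta_j(-z_j)\bigr)f_j\otimes f_j.$$
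As a function of $t=z_j$, the product $\Delta_n(u,v+1;z)\beta_j(t)\phi_1(t)$ is a constant multiple of
$$[2t]\,\phi_1(t)\,\frac{\prod_{r\le7}\Gamma(u_r+1+t)\Gamma(u_r-t)}{\Gamma(v+1+t)\Gamma(v-t)}\prod_{k\ne j}\frac{\Gamma(\tau+1+t\pm z_k)\Gamma(\tau-t\pm z_k)}{\Gamma(1+t\pm z_k)\Gamma(-t\pm z_k)}.$$
This is holomorphic for $-1\le\operatorname{Re}t\le0$, decays exponentially, and is odd under $t\to-1-t$. Its integral over $i\mathbb R$ therefore vanishes. The terms with $\beta_j(-z_j)$ vanish by symmetry. It follows that
$$\Theta=\int\Delta_n(u,v+1;z)\,(f\otimes f)\prod_j\phi_1(z_j)\,dz$$
satisfies $(H\otimes1)\Theta=(1\otimes H)\Theta$, and so $(T_r\otimes1)\Theta=(1\otimes T_r)\Theta$. Now set $\eta_2=u_8$. Since $\Theta|_{\eta_2=u_8}=\Phi_n(u)$ and $\Theta|_{\eta_2=u_r}=\Phi_n(u+e_r)$, we get the first assertion.

By Lemma 3.2, $\bar RT_7\bar R^{-1}=\hat RT_7\hat R^{-1}$, and this is a polynomial in $H(u^\circ)$. By (3.3), applied to $\hat R$ at $u_7$ and at $u_8$,
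$$\mathrm{ev}_{u_8^\circ}\hat RT_7\hat R^{-1}=\frac{\langle u^\circ_{58}\rangle_n\langle u^\circ_{68}\rangle_n}{\langle u^\circ_{57}\rangle_n\langle u^\circ_{67}\rangle_n}\,\mathrm{ev}_{u_7^\circ}.$$
The numerator equals $\langle u_{67}\rangle_n\langle u_{57}\rangle_n$, so (3.4) follows from the uniqueness of $T_7(u^\circ)$. ∎

**Lemma 3.4.** *For $m=6,7$, the matrix $\Phi_n=\Phi_n^{(m)}$ continues meromorphically to $\mathbb C^m\times\{\operatorname{Re}\tau>0\}$ and is generically invertible. For generic $u_1,\dots,u_6,\tau$ and any $u_7$,*
$$\lim_{N\to\infty}N^{2n(v-u_7)}\,\Phi^{(7)}_n(u+Ne_7)=\Phi_n^{(6)}(u_1,\dots,u_6).\tag{3.5}$$
*Further, $\Phi^{(7)}_n$ is regular and invertible at generic points of the hyperplane $u_{15}=2\tau$.*

*Proof.* In the domain of convergence, (3.5) follows by dominated convergence. Indeed, $N^{2(v-u_7)}\Gamma(u_7+N\pm z)/\Gamma(v+N\pm z)$ tends to 1 and is bounded on $i\mathbb R$ by a polynomial in $|z|$, uniformly for large $N$.

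For positive $u_r$, dominated convergence also gives $\Phi_n^{(6)}\to(\Phi_1^{(6)})^n$ as $\tau\to0^+$, the power being taken as a polynomial in $\eta^2$ and $[y]^2$. The matrix $\Phi_1^{(6)}$ is invertible by Chebyshev's inequality, because the measure is positive and $z^2$, $[z]^2$ both decrease strictly with $|z|$ on $i\mathbb R$. The binomial theorem shows that $(\Phi_1^{(6)})^n$ is invertible as well. So $\Phi_n^{(6)}$, and by (3.5) also $\Phi_n^{(7)}$, is generically invertible.

For $r\le6$, Lemma 3.3 and (3.5) now show that $N^{2n}T_r(u+Ne_7)$ tends to $\Phi_n^{(6)}(u+e_r)\Phi_n^{(6)}(u)^{-1}$. This matrix is therefore rational. The difference equations then continue both functions, and they extend (3.5) to generic parameters.

Finally, take a generic point with $u_{15}=2\tau$ in the domain of convergence. By (3.5), with 5 and 7 interchanged, $\Phi_n(u+Ne_5)$ is invertible for large integers $N$. Each $T_5(u+je_5)$ is regular, so $\Phi_n(u)$ is invertible. ∎

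By (3.1), $\psi_n$ is also meromorphic for all $u$.

## 4. The fundamental transformation

**Lemma 4.1.** *Let $m=7$, $n\ge1$ and $\tilde u=u+\tau e_1+\tau e_5$. Then $\Phi_n$ has a simple pole along $u_{15}=0$, with residue*
$$h(u)\,\bar\phi_1(u_1)\phi_1(u_1)\,\Phi_{n-1}(\tilde u),\qquad h(u)=\frac{n\prod_{r\ne1,5}\Gamma(u_{1r})\Gamma(u_{5r})}{\Gamma(v\pm u_1)}.$$

*Proof.* Take $u_1$ nonreal, with $\operatorname{Re}u_1$ positive and small compared with $1$, $\operatorname{Re}\tau$ and the $\operatorname{Re}u_r$ ($r\neq1,5$). Move $u_5$ across the imaginary axis towards $-u_1$, indenting all contours within the strip $|\operatorname{Re}z|<\operatorname{Re}u_1$. No pole of $\Gamma(\tau\pm z_j\pm z_k)$ is met.

Returning the contours to $i\mathbb R$ picks up residues at $z_j=\pm u_5$. Residues in two or more variables vanish, because of the factors $1/\Gamma(\pm z_j\pm z_k)$. The $2n$ single residues contribute
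$$\frac{n\prod_{r\ne5}\Gamma(u_r\pm u_5)}{\Gamma(-2u_5)\Gamma(v\pm u_5)}\,\bar\phi_1(u_5)\phi_1(u_5)$$
times an integral over $(i\mathbb R)^{n-1}$. That integral and the integral over $(i\mathbb R)^n$ are holomorphic near $u_5=-u_1$, so the pole comes from $\Gamma(u_{15})$ alone. At $u_5=-u_1$ we have
$$\Gamma(u_1\pm z)\Gamma(u_5\pm z)\frac{\Gamma(\tau\pm u_5\pm z)}{\Gamma(\pm u_5\pm z)}=\Gamma(\tilde u_1\pm z)\Gamma(\tilde u_5\pm z),$$
and $v$ has the same value for $(\tilde u,n-1)$ as for $(u,n)$. The formula follows. ∎

**Proposition 4.2.** *For $m=6,7$ and all $n$,*
$$\psi_n(u')=\prod_{r<s\le4}\Gamma_n(u_{rs})\cdot R_n(u)\,\psi_n(u).\tag{4.1}$$

*Proof.* Put $G_n(u)=\prod_{5\le r<s\le m}\Gamma_n(u_{rs})$. We claim that
$$\Phi_n(u^\circ)=C_n(u)\,(\bar R\otimes R^\circ)\Phi_n(u),\qquad C_n(u)=(-1)^n\frac{G_n(u^\circ)}{G_n(u)}\prod_{r<s\le4}\Gamma_n(u^\circ_{rs}).\tag{4.2}$$
Given this, replace $u$ by $u-e_4$ and set $\eta=u_4'-1$. By (3.1) and Lemma 3.1,
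$$\Psi_n(u')=\frac{G_n(u')}{G_n(u)}\prod_{r<s\le4}\Gamma_n(u'_{rs})\cdot R\,\Psi_n(u).$$
This is (4.1), since $u'_{rs}=u_{rs}$ for $r\le4<s$.

To prove (4.2), let $m=7$. By Lemma 3.4 there is a unique meromorphic operator $B(u)$ on $P_n$ with
$$\Phi_n(u^\circ)=\frac{G_n(u^\circ)}{G_n(u)}\,(\bar R\otimes B(u))\,\Phi_n(u).\tag{4.3}$$
Lemma 3.3 gives $B(u+e_7)=B(u)$. Replace $u$ by $u+Ne_7$ and let the integer $N$ tend to infinity. The quotient of the $G_n$'s is asymptotic to $N^{-4n\varepsilon}\Gamma_n(u^\circ_{56})/\Gamma_n(u_{56})$, and $v-u_7$ increases by $2\varepsilon$ under $u\mapsto u^\circ$. So (3.5) shows that the same $B(u)$ satisfies (4.3) for $m=6$.

Therefore $B$ is independent of $u_7$, and by symmetry of $u_5$ and $u_6$. It also suffices to prove (4.2) for $m=7$.

We use induction on $n$, the case $n=0$ being trivial. On the hyperplane $u_{15}=0$, the operation $\circ$ in rank $n-1$ sends $\tilde u$ to $\tilde u^\circ=u^\circ+\tau e_1+\tau e_5$. By (3.2),
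$$R_n^\circ(u)\bigl(\phi_1(u_1)f\bigr)=[u_{12}][u_{13}][u_{14}]\,\phi_1(u_1^\circ)\,R^\circ_{n-1}(\tilde u)f\qquad(f\in P_{n-1}),$$
and similarly for $\bar R$. By Lemma 4.1 and the inductive hypothesis, the two sides of (4.2) have the same residue along $u_{15}=0$ provided that
$$\frac{h(u^\circ)}{h(u)}=\frac{C_n(u)}{C_{n-1}(\tilde u)}\prod_{r=2}^4u_{1r}[u_{1r}].\tag{4.4}$$

Put $Q(u)=\Gamma(u_{56})\Gamma(u_{57})\Gamma(u_{67}+(n-1)\tau)$. On the hyperplane, $v-u_1$ is invariant under $\circ$, and $v+u_1=u^\circ_{67}+(n-1)\tau$. Also $u^\circ_{23}+(n-1)\tau=-u_{14}$, and so on. Hence
$$\frac{h(u^\circ)}{h(u)}=\frac{Q(u^\circ)}{Q(u)}\prod_{r=2}^4\frac{\Gamma(u^\circ_{1r})}{\Gamma(u_{1r})},\qquad \frac{C_n(u)}{C_{n-1}(\tilde u)}=-\frac{Q(u^\circ)}{Q(u)}\prod_{r=2}^4\Gamma(u^\circ_{1r})\Gamma(-u_{1r}).$$
Now (4.4) follows from $a[a]\Gamma(-a)=-1/\Gamma(a)$.

Since $B$ does not depend on $u_5$, we may also take residues in (4.3). The matrix $\Phi_{n-1}(\tilde u)$ is invertible by the last part of Lemma 3.4. So $B$ agrees with the operator prescribed by (4.2) on the subspace $\phi_1(u_1)P_{n-1}$. By symmetry it does so on $\phi_1(u_2)P_{n-1}$. These two subspaces span $P_n$. ∎

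## 5. Coxeter groups and linear transformations

In rank $n$ we use the coordinates $x$ defined by
$$u_r=x_r+\tfrac14\bigl(1-(n-1)\tau\bigr),$$
and we write $\psi_n(x)$ for the corresponding value of $\psi_n$. The map $u\mapsto u'$ becomes a linear map $\sigma$ that does not depend on $n$ or $\tau$.

With respect to the quadratic form $\sum x_r^2+(\Sigma x)^2/(8-m)$, the map $\sigma$ is the reflection in $\alpha=\frac12(-1,-1,-1,-1,1,\dots,1)$. The vectors $e_r-e_{r+1}$ and $\alpha$ are simple roots, with $\alpha$ joined only to $e_4-e_5$. Thus
$$W=\langle S_m,\sigma\rangle\cong\begin{cases}W(D_6),&m=6,\\ W(E_7),&m=7.\end{cases}$$

Take $n=1$ and $m=6$ in (2.2). Permutations of $b,c,d$ and of $e,f,g$ become permutations of $u_4,u_5,u_6$ and of $u_1,u_2,u_3$. The transformation of [FGS, Corollary 3.2] interchanges $u_1$ and $u_6$, and $\sigma$ interchanges $a$ and $b$. So $S_6=G_K$ and $W=M_K$.

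**Definition 5.1.** Let $\mathcal F$ be the field generated over $\mathbb C$ by the functions $\Gamma(\ell)$, where $\ell$ is a nonconstant affine form in $x,\tau$ with rational coefficients.

This field contains every such $\ell$ and $\sin\pi\ell$. In particular it contains the coefficients of the relations in [FGS] and [GMS1].

**Proposition 5.2.** *The $n+1$ coefficients of $\psi_n$ are linearly independent over $\mathcal F$.*

*Proof.* Up to sign, the coefficients of $\Psi_n$ are the integrals $I_k$ of the $k$th elementary symmetric function of the $-[z_j]^2$. Suppose that $\sum c_kI_k=0$, where the $c_k$ are polynomials in the $\Gamma(\ell)$ and are not all zero.

Let $\mathbf d=(1,1,1,1,1,0)$ if $m=6$, and $\mathbf d=(1,\dots,1)$ if $m=7$. Choose generic positive $u,\tau$, so that each nonzero $c_k$ is finite and nonzero at all the points $u+N\mathbf d$, $N\in\mathbb Z$. At these points the gamma factors have the form $\Gamma(qN+\beta)$ with $q\in\mathbb Q$. Let $N\to\infty$ through the multiples of a positive integer $M$ for which every $qM$ is an even integer. We compare growth rates.

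*The coefficients.* For each monomial $h$, the quotient $h(N+M)/h(N)$ is a rational function of $N$. By Stirling's formula and the reflection formula, $h$ has an expansion
$$(N/e)^{aN}b^NN^{\gamma}(h_0+h_1N^{-1}+\cdots),\qquad a,\gamma\in\mathbb R,\quad b>0,\quad b^M\in\mathbb Q .$$
Combine those monomials of $c_k$ whose ratios are rational functions of $N$. The formal expansions of the resulting nonzero terms are linearly independent over $\mathbb C(N)$. Otherwise, applying $N\to N+M$ to a shortest relation would show that two of its terms have the same shift quotient, and hence a constant ratio. So the expansions with the largest $(a,b)$ do not cancel, and for $c_k\ne0$,
$$\log|c_k|=a_kN\log(N/e)+N\log b_k+O(\log N),\qquad b_k^M\in\mathbb Q .$$

*The integrals.* The integrand of $I_k$ is positive. The factors coupling different variables have polynomial size away from the hyperplanes $z_j=\pm z_l$, and are polynomially bounded everywhere. Put $z_j=iNt_j$. Stirling's formula and Laplace's principle give
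$$\log I_k=aN\log(N/e)+N\bigl((n-k)\max f_0+k\max f_1\bigr)+o(N),$$
where $a$ does not depend on $k$, and for $t\ge0$
$$f_j(t)=\begin{cases}5\log(1+t^2)-10t\arctan t+(2j+1)\pi t,&m=6,\\[1mm] 7\log\dfrac{1+t^2}{49+t^2}-14t\arctan t+2t\arctan\dfrac t7+(2j+2)\pi t,&m=7.\end{cases}$$
These functions are strictly concave. Their critical points satisfy
$$10\arctan t=(2j+1)\pi,\qquad\text{respectively}\qquad 7\arctan t-\arctan(t/7)=(j+1)\pi .$$
Hence $5t^4-10t^2+1=0$, respectively $7t^4-14t^2+3=0$. So $t^2=1\mp2/\sqrt5$, respectively $t^2=1\mp2/\sqrt7$, with the upper sign for $j=0$.

At a critical point only the logarithmic term of $f_j$ survives. Thus $\vartheta=\exp(\max f_1-\max f_0)$ is a quotient of conjugate elements of a real quadratic field. It has norm 1 and exceeds 1, so no nonzero integer power of it is rational.

The nonzero terms $c_kI_k$ therefore have pairwise different growth rates, and their sum cannot vanish. ∎

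**Corollary 5.3.** *For each $w\in W$ there is a unique operator $\rho_n(w;x)$ on $P_n$, with entries in $\mathcal F$, such that $\psi_n(wx)=\rho_n(w;x)\psi_n(x)$. It satisfies*
$$\rho_n(w_1w_2;x)=\rho_n(w_1;w_2x)\,\rho_n(w_2;x).$$
*It is the identity for $w\in S_m$, and it is the operator in (4.1) for $w=\sigma$.*

*Proof.* Existence follows by composing the generators. Uniqueness follows from Proposition 5.2, and it implies the product rule. ∎

## 6. Words and two-term relations

Put $\omega_0=\frac14(1,\dots,1)$ and $\omega_r=\omega_0-e_r$.

**Definition 6.1.** The *letters* are the elements of the orbit $W\omega_1$ and, if $m=6$, also those of $\Omega=W\omega_0$. Two letters are *adjacent* if they form a pair conjugate under $W$ to $\{\omega_1,\omega_2\}$ or, if $m=6$, to $\{\omega_0,\omega_1\}$ or $\{\omega_0,\sigma\omega_0\}$.

Each of $\omega_0,\omega_1$ is orthogonal to all simple roots but one, and its stabilizer is generated by the simple reflections that fix it. The letters are minuscule weights, and two letters in one orbit are adjacent exactly when a reflection interchanges them. For $m=7$ there are 56 letters.

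For $m=6$ the coordinates $\xi_r=\frac12\Sigma x-x_r$ are orthonormal. In them, $W\omega_1$ consists of the 12 signed unit vectors, and $\Omega$ consists of the 32 vectors with entries $\pm\frac12$ and evenly many minus signs. We identify $G_K\backslash M_K$ with $\Omega$ by $G_Kw\mapsto w^{-1}\omega_0$. Adjacency in $\Omega$ then means Hamming distance 2.

We now attach to each letter $\mu$ an operator $\Lambda_\mu(x)\colon P_n\to P_{n-1}$. Its target belongs to the point $x+\tau\mu$ in rank $n-1$, whose $u$-coordinates are $u+\tau(\mu+\omega_0)$. We begin with
$$\Lambda_{\omega_0}f=\frac{f(y+\frac\tau2)-f(y-\frac\tau2)}{[n\tau][2y]},\qquad \Lambda_{\omega_r}f=D_r\,\frac{q_r(y)f(y+\frac\tau2)-q_r(-y)f(y-\frac\tau2)}{[n\tau][2y]},$$
where
$$q_r(y)=\bigl[u_r-\tfrac\tau2+y\bigr]\bigl[u_r+(n-\tfrac12)\tau-y\bigr],\qquad D_r=\prod_{s\ne r}\Gamma\bigl(u_{rs}+(n-1)\tau\bigr).$$
The first is the Askey–Wilson operator. For $k+l=n$ we have
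$$\Lambda_{\omega_0}\phi_n(a)=\phi_{n-1}(a+\tfrac\tau2),\tag{6.1}$$
$$\Lambda_{\omega_r}\phi_k(a)\phi_l(u_r)=D_r\frac{[k\tau]}{[n\tau]}\,[u_r+a+(n-1)\tau]\,[u_r-a+l\tau]\;\phi_{k-1}(a+\tfrac\tau2)\,\phi_l(u_r-\tfrac\tau2).\tag{6.2}$$
After common factors are removed, (6.1) is the identity $[y+p][y+q]-[y-p][y-q]=[2y][p+q]$. Likewise (6.2) is the identity
$$\prod_{i=1}^4[p_i+y]-\prod_{i=1}^4[p_i-y]=[2y][p_{12}][p_{13}][p_{14}]\qquad(\Sigma p=0),$$
with $p=\bigl(u_r+(l-\frac12)\tau,\ a+(k-\frac12)\tau,\ -u_r-(n-\frac12)\tau,\ -a+\frac\tau2\bigr)$.

The $\phi_n(a)$ generically span $P_n$, so both operators map $P_n$ into $P_{n-1}$.

**Lemma 6.2.** *These operators extend uniquely to a family $\Lambda_\mu(x)$, indexed by all letters and with entries in $\mathcal F$, such that*
$$\Lambda_{w\mu}(wx)\,\rho_n(w;x)=\rho_{n-1}(w;x+\tau\mu)\,\Lambda_\mu(x)\qquad(w\in W).\tag{6.3}$$

*Proof.* We use (6.3) as the definition. By Corollary 5.3, it is consistent provided it holds for $\mu=\omega_0,\omega_1$ and the generators $w$ of their stabilizers. For permutations this is clear. The remaining case is $\mu=\omega_1$, $w=\sigma$.

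Apply both sides to $\phi_k(u_2)\phi_l(u_1)$. Both vanish if $k=0$. Otherwise, by (3.2) and (6.2), both are multiples of $\phi_{k-1}(u_2'+\frac\tau2)\phi_l(u_1'-\frac\tau2)$. On passing to the target of $\Lambda_{\omega_1}$, each $u_{1s}$ is unchanged and each other $u_{rs}$ increases by $\tau$. Also $u'_{12}+(n-1)\tau=1-u_{34}$, and so on. Cancel the common factor
$$\frac{[k\tau]}{[n\tau]}[u_1-u_2+l\tau]\,[u_{12}]_n[u_{13}]_l[u_{14}]_l[u_{23}]_k[u_{24}]_k\prod_{r<s\le4}\Gamma_n(u_{rs})\prod_{s\ge5}\Gamma\bigl(u_{1s}+(n-1)\tau\bigr).$$
What remains to be proved is
$$[1-u_{34}]\,\Gamma(1-u_{23})\Gamma(1-u_{24})\Gamma(1-u_{34})=\frac1{[u_{23}][u_{24}]\,\Gamma(u_{23})\Gamma(u_{24})\Gamma(u_{34})},$$
and this is the reflection formula. ∎

**Lemma 6.3.** *If $\mu$ and $\nu$ are adjacent and $n\ge2$, then*
$$\Lambda_\nu(x+\tau\mu)\,\Lambda_\mu(x)=\Lambda_\mu(x+\tau\nu)\,\Lambda_\nu(x).$$

*Proof.* By (6.3), we need only treat the three pairs of Definition 6.1.

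Let $s_r=D_r[u_r+a+(n-1)\tau][u_r-a]$. By (6.1) and (6.2), for the pair $\{\omega_0,\omega_1\}$ both sides send $\phi_n(a)$ to $s_1\phi_{n-2}(a+\tau)$. For $\{\omega_1,\omega_2\}$ both send it to $s_1s_2\,\phi_{n-2}(a+\tau)/(u_{12}+(n-2)\tau)$.

Now consider $\{\omega_0,\sigma\omega_0\}$. By (6.2), the composites of $n-2$ operators $\Lambda_{\omega_1},\Lambda_{\omega_2}$ give, up to scalars, the basis dual to a basis $\phi_k\phi_l$ of $P_{n-2}$. It therefore suffices to prove the identity after applying such a composite. Both $\omega_1$ and $\omega_2$ are adjacent to $\omega_0$ and to $\sigma\omega_0$, since $\sigma$ fixes them. We may thus move the composite past the two operators in question, which reduces the problem to $n=2$.

By (6.3), (3.2) and (6.1),
$$\Lambda_{\sigma\omega_0}\phi_n(u_1)=\prod_{r<s\le4}\Gamma\bigl(u_{rs}+(n-1)\tau\bigr)\prod_{s=2}^4\bigl[u_{1s}+(n-1)\tau\bigr]\cdot\phi_{n-1}(u_1).\tag{6.4}$$
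The target has the same $u_1,\dots,u_4$. The scalar is unchanged if $\tau/2$ is added to every $u_r$ and $n$ is lowered by one. So the two sides of the lemma agree on $\phi_2(u_1)$, and likewise on $\phi_2(u_2)$ and $\phi_2(u_3)$. These span $P_2$. ∎

**Definition 6.4.** For a word $\lambda=\mu_1\cdots\mu_n$, put $|\lambda|=\mu_1+\dots+\mu_n$ and
$$\Lambda_\lambda(x)=\Lambda_{\mu_n}(x+\tau\mu_1+\dots+\tau\mu_{n-1})\cdots\Lambda_{\mu_2}(x+\tau\mu_1)\,\Lambda_{\mu_1}(x),\qquad K_\lambda(x)=\Lambda_\lambda(x)\,\psi_n(x).$$

Thus $K_\lambda$ is a product of gamma factors and an $n$-fold integral of $\Delta_n$ against a symmetric trigonometric polynomial. For example, let $m=6$. By (6.1), $\Lambda_{\omega_0}$ preserves leading coefficients, so
$$K_{\omega_0\cdots\omega_0}=\frac{1}{\prod_{r<s}\Gamma_n(u_{rs})}\int\prod_{j<k}\frac{\Gamma(\tau\pm z_j\pm z_k)}{\Gamma(\pm z_j\pm z_k)}\prod_{j=1}^n\frac{\prod_{r=1}^6\Gamma(u_r\pm z_j)}{\Gamma(\pm2z_j)}\,\frac{dz_j}{4\pi i}.\tag{6.5}$$
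This $S_6$-invariant integral is the rank $n$ analogue of $K$. Lemmas 6.2 and 6.3 give the two-term relations at once.

**Proposition 6.5.** *We have $K_{w\lambda}(wx)=K_\lambda(x)$ for all $w\in W$, where $w$ acts on each letter. Also, $K_\lambda$ is unchanged when two consecutive letters that are adjacent are interchanged.* ∎

For $n=1$ nothing depends on $\tau$, and $\Lambda_{\omega_r}f=D_rf(u_r)$. If $m=6$, Proposition 2.1 shows that the $K_\mu$ with $\mu\in\Omega$ are the 32 functions of [FGS]. The argument of $L$ in that proposition is the image of $(a,\dots,g)$ under the element $\xi\mapsto(\xi_6,-\xi_4,\xi_5,-\xi_1,-\xi_2,-\xi_3)$ of $W$. So the other twelve $K_\mu$ are $\pi$ times the translates of $L$.

If $m=7$, the rank one integrals are the $q=1$ form of those of Rahman [Ra]. We will not need their series expansions.

## 7. Three-term relations

Write $\ell_\mu$ for the functional $\Lambda_\mu$ on $P_1$.

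**Lemma 7.1.** *No two of the $\ell_\mu$ are proportional over $\mathcal F$.*

*Proof.* By (6.3) the $\ell_\mu$ are nonzero, and proportionality is a $W$-invariant equivalence relation $\sim$ on letters. We have $\omega_1\not\sim\omega_2$, since these give evaluations at different points. For $m=6$ we have $\omega_0\not\sim\sigma\omega_0$, by (6.1) and (6.4) applied to $\phi_1(u_1)$ and $\phi_1(u_2)$. So no letter is equivalent to a different letter obtained from it by a reflection.

Suppose $\mu\sim\nu$. For a reflection $s$ fixing $\mu$ we get $s\nu\sim\nu$, so $s$ fixes $\nu$. The roots orthogonal to $\mu$ span $\mu^\perp$, and therefore $\nu=\pm\mu$.

It remains to separate one antipodal pair in each orbit. We discard the scalar gamma factors in $\Lambda$ and $\rho$, and specialize to generic points of a hyperplane.

For $m=6$ we have $\sigma\omega_6=-\omega_5$. On $u_{16}=0$, the functional $\ell_{\sigma\omega_6}$ is nonzero and kills $\phi_1(u_1)$, while $\ell_{\omega_5}$ does not kill it.

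For the remaining orbits, let $\omega=\omega_0$ if $m=6$ and $\omega=\omega_7$ if $m=7$. Let $\sigma_I$ and $R_I$ be the analogues of $\sigma$ and $R$ for a quadruple $I$ of indices. Then $\sigma_{1234}\sigma_{1256}\,\omega=-\sigma_{3456}\,\omega$. On $u_{35}=0$, formula (3.2) shows that $\ell_{\sigma_{3456}\omega}$ kills $\phi_1(u_3)$ but not $\phi_1(u_4)$.

On the other hand, $R_{1234}$ sends $\phi_1(u_3)$ to a nonzero multiple of $\phi_1(u_3')=\phi_1(u_5')$. Then $R_{1256}(u')$ sends this to a nonzero multiple of some $\phi_1(a)$, with $a$ independent of $u_7$. The functional $\ell_\omega$ at the resulting point does not kill $\phi_1(a)$. Hence $\ell_{-\sigma_{3456}\omega}$ does not kill $\phi_1(u_3)$. ∎

**Lemma 7.2.** *The functional $\Lambda_{\mu_1\cdots\mu_n}$ is regular at $\tau=0$ for generic $x$. There it sends $f^n$ to $\prod_j\ell_{\mu_j}(f)$, for every $f\in P_1$.*

*Proof.* The bases used to define $R$ remain bases at $\tau=0$, and the $\phi_n(a)$ still span $P_n$. This gives regularity. At $\tau=0$, formula (3.2) shows that $\rho_n(\sigma;x)$ is the $n$th symmetric power of $\rho_1(\sigma;x)$. The same then holds for every $w$. By (6.1) and (6.2), $\Lambda_\mu f^n=\ell_\mu(f)f^{n-1}$ for $\mu=\omega_0,\omega_1$. By (6.3) this holds for all letters. ∎

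We can now state our main result. An *alphabet* is a nonempty $W$-stable set of letters. It has 12, 32 or 44 elements if $m=6$, and 56 if $m=7$.

**Theorem 7.3.** *Let $m\in\{6,7\}$, let $n\ge1$, and let $\mathcal A$ be an alphabet. The meromorphic functions $K_\lambda$, $\lambda\in\mathcal A^n$, on $\mathbb C^m\times\{\operatorname{Re}\tau>0\}$ have the following properties.*

(i) *They satisfy $K_{w\lambda}(wx)=K_\lambda(x)$ for $w\in W$, and*
$$K_{\cdots\mu\nu\cdots}=K_{\cdots\nu\mu\cdots}\qquad(\mu,\nu\text{ adjacent}).\tag{7.1}$$

(ii) *Any three distinct letters $\nu_1,\nu_2,\nu_3$ satisfy a rank one relation $\sum_j\gamma_j(x)K_{\nu_j}(x)=0$, with nonzero $\gamma_j\in\mathcal F$ that are unique up to a common factor. For every word $\lambda$ of length $n-1$,*
$$\sum_{j=1}^3\gamma_j\bigl(x+\tau|\lambda|\bigr)\,K_{\lambda\nu_j}(x)=0.\tag{7.2}$$
*For letters in $\Omega$ one may take the coefficients of* [FGS, Theorem 6.8]. *Thus, in every rank, the coefficient opposite a pair at Hamming distance $2j$ is a sum of $2^{j-1}$ monomials in gamma and sine functions, and all coefficients come from five model relations by changes of variable.*

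(iii) *The $K_\lambda$ span a space of dimension exactly $n+1$ over $\mathcal F$. Every $\mathcal F$-linear relation among them is an $\mathcal F$-linear combination of the relations* (7.1) *and* (7.2) *with letters in $\mathcal A$.*

(iv) *For a set $S$ of letters, the functions $K_{\mu\cdots\mu}$ $(\mu\in S)$ are linearly dependent over $\mathcal F$ if and only if $S$ has at least $n+2$ elements. In particular this holds for the 32 translates of the integral* (6.5).

*Proof.* Part (i) is Proposition 6.5. For the rest, Proposition 5.2 shows that the functions $K_\lambda$ satisfy exactly the same $\mathcal F$-linear relations as the functionals $\Lambda_\lambda$ on the $(n+1)$-dimensional space $P_n$.

(ii) The first assertion follows from $\dim P_1=2$ and Lemma 7.1. The rank one relation implies $\sum_j\gamma_j(x)\ell_{\nu_j}(x)=0$. Substitute $x+\tau|\lambda|$ for $x$. Then apply this identity to the element of $P_1$ obtained from $\psi_n(x)$ by the $n-1$ operators belonging to $\lambda$. The result is (7.2).

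(iv) Any $n+2$ functionals on $P_n$ are dependent. By Lemmas 7.1 and 7.2, at $\tau=0$ the $\Lambda_{\mu\cdots\mu}$ correspond to $n$th powers of pairwise nonproportional binary linear forms. Any $n+1$ or fewer of these are independent, by Vandermonde's determinant. A minor that is nonzero at $\tau=0$ is nonzero in $\mathcal F$.

(iii) For $\mu\ne\nu$, the $n+1$ words $\mu^k\nu^{n-k}$ give independent functionals at $\tau=0$. So the dimension is $n+1$.

Let $\mathcal M_n$ be the $\mathcal F$-vector space with basis $\mathcal A^n$, modulo the relations (7.1) and (7.2). We must show that $\dim\mathcal M_n\le n+1$. Choose an orbit $\mathcal O\subset\mathcal A$, and let $E_0$ be whichever of $\{\omega_1,\omega_2\}$ and $\{\omega_0,\sigma\omega_0\}$ lies in $\mathcal O$. For a pair $E=wE_0$, let $\mathcal M_n(E)$ be the span of the words with letters in $E$. By (7.1) it has dimension at most $n+1$.

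We prove by induction on $n$ that $\mathcal M_n(E)=\mathcal M_n$ for every such $E$. For $n=1$ this follows from (ii). Let $n\ge2$. Prefixing a letter $\kappa$, and substituting $x+\tau\kappa$ in the coefficients, carries the defining relations of $\mathcal M_{n-1}$ to defining relations of $\mathcal M_n$. So a word beginning with $\kappa$ is a combination of words $\kappa\lambda$ with $\lambda\in E^{n-1}$.

Hence $\mathcal M_n(E)$ contains every word whose first letter is in $E$. By (7.1), it then also contains every word whose first letter is adjacent to both letters of $E$. In particular,
$$\mathcal M_n(\{\mu,\nu\})=\mathcal M_n(\{\mu,\kappa\})$$
whenever $\mu,\nu,\kappa\in\mathcal O$ are mutually adjacent.

Each simple reflection either preserves $E_0$ or replaces one of its letters by a letter adjacent to both. By induction on the length of $w$, the space $\mathcal M_n(wE_0)$ is therefore independent of $w$. It thus contains every word beginning with a letter of $\mathcal O$.

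If $\mathcal A$ has a second orbit, each letter in it is adjacent to both letters of some $wE_0$. This is because each of $\omega_0,\sigma\omega_0$ is adjacent to each of $\omega_1,\omega_2$. So $\mathcal M_n(E)$ contains all words, and the proof is complete. ∎

For $n=1$ and $\mathcal A=\Omega$, the relations (7.2) are the 4960 relations of [FGS]. For $n=1$ and the alphabet of 44 letters they are, up to normalization, those of [GMS1].

**Example 7.4.** The cosets $p_0,p_1,p_2$ of [FGS] are mutually adjacent. So a word containing them $i$, $j$ and $k$ times defines a function $K_{i,j,k}$ that does not depend on the order of the letters. Define $a,\dots,g$ by (2.2) with $u_r=x_r+\frac14$. Applied to [FGS, Proposition 6.3], Theorem 7.3 gives, for all $i,j,k\ge0$,
$$\begin{aligned}&\frac{\sin\pi\bigl(c-b+(k-j)\tau\bigr)}{\prod_p\Gamma\bigl(p-a+\frac{j+k-i}2\tau\bigr)}K_{i+1,j,k}+\frac{\sin\pi\bigl(a-c+(i-k)\tau\bigr)}{\prod_p\Gamma\bigl(p-b+\frac{k+i-j}2\tau\bigr)}K_{i,j+1,k}\\&\qquad+\frac{\sin\pi\bigl(b-a+(j-i)\tau\bigr)}{\prod_p\Gamma\bigl(p-c+\frac{i+j-k}2\tau\bigr)}K_{i,j,k+1}=0,\end{aligned}$$
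where $p$ runs over $e,f,g$. This is a relation among three integrals of dimension $i+j+k+1$. The case $i=j=k=0$ is the original relation of Hamming type 222.
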